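\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,a4wide,enumitem}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\mf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ctr}{ctr}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Def*}{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\title{Amenable absorption in arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseev and Carderi showed that a commensurably maximal amenable subgroup $\Lambda$ of an arithmetic group $\Gamma$ yields a maximal amenable subalgebra $L\Lambda\subseteq L\Gamma$. We prove that $L\Lambda$ contains every amenable subalgebra which has a sufficiently large intersection with it. For $S$-arithmetic groups with $S$ finite we determine exactly which non-intertwining conditions force this in all crossed products. A Zariski dense intersection always suffices in $\mf{SL}_n(\mb Z)$. It does not suffice for the triangular subgroup of $\mf{SL}_n(\mb Z[1/p])$, $n\geqslant 3$, even in the group von Neumann algebra.
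\end{abstract}

\maketitle

\section{Introduction}

This article is about the position of amenable subalgebras in von Neumann algebras of arithmetic groups. Let $K$ be a number field, $\mf G$ a connected $K$-group and $\Gamma=\mf G(K(S))$ its group of $S$-integral points. A maximal amenable subgroup $\Lambda\leqslant\Gamma$ is \emph{commensurably maximal amenable} if every amenable subgroup containing a finite index subgroup of $\Lambda$ is commensurable to $\Lambda$. Alekseev and Carderi \cite{AC} classified these subgroups and proved that they are singular in the sense of Boutonnet and Carderi \cite{BC}. Hence an amenable subalgebra $Q\subseteq L\Gamma$ which \emph{contains} $L\Lambda$ is equal to $L\Lambda$.

In negative curvature much more is true: $Q\subseteq L\Lambda$ as soon as $Q\cap L\Lambda$ is large. This is called amenable absorption. It was established for free products by Houdayer \cite{Ho}, for amalgamated free products by Boutonnet and Houdayer \cite{BH}, and for hyperbolically embedded subgroups by Ariza Mej\'ia, Chifan, Fern\'andez Quero and Ioana \cite{ACFI}. In the last case ``large'' means diffuse. In an arithmetic group $\Lambda$ is usually far from malnormal and can have exponential growth, so the notion of size has to be adapted. Let $\Gamma\curvearrowright(A,\tau)$ be a trace preserving action on a tracial von Neumann algebra, and let $\prec$ denote Popa's intertwining.

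\begin{Def*}
Let $\Sigma\leqslant\Gamma$. A subalgebra $Q\subseteq A\rtimes\Gamma$ \emph{meets $\Sigma$ densely} if $Q\cap(A\rtimes\Sigma)\not\prec_{A\rtimes\Sigma}A\rtimes\Sigma'$ for every $\Sigma'\leqslant\Sigma$ whose Zariski closure has smaller dimension than that of $\Sigma$. The subgroup $\Lambda$ is \emph{absorbing in $A\rtimes\Gamma$} if every $Q$ which is amenable relative to $A$ and meets $\Lambda$ densely is contained in $A\rtimes\Lambda$.
\end{Def*}

Such a $Q$ need not contain any non-trivial group element. One might expect every commensurably maximal amenable $\Lambda$ to be absorbing. This is not the case, and the exceptions can be listed. Let $\mf H$ be the identity component of the Zariski closure of $\Lambda$ and $\mf U$ its unipotent radical. The normalizer $\mf P$ of $\mf U$ is parabolic. Each simple $K$-root $\alpha$ outside its Levi factor gives a $K$-parabolic subgroup $\mf P_\alpha$ lying immediately above $\mf P$. We call $\alpha$ \emph{exposed} if $\mf P(K(S))$ acts on $\mf P_\alpha/\mf P$ through a group which is amenable but not virtually nilpotent. We write $R$ for the hyperfinite II$_1$ factor.

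\begin{ThmA}[Theorem \ref{thm:classification}]\label{A}
Let $S$ be finite and $\Lambda\leqslant\Gamma$ commensurably maximal amenable. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is absorbing in every tracial crossed product $A\rtimes\Gamma$;
\item $\Lambda$ is absorbing in $R\mathbin{\bar\otimes}L\Gamma$;
\item $\mf P$ has no exposed root.
\end{enumerate}
If $\mf G$ is almost $K$-simple and $\rk_K\mf G\neq1$, they are also equivalent to
\begin{enumerate}[resume]
\item $\Lambda$ is absorbing in $L\Gamma$.
\end{enumerate}
\end{ThmA}

There are no exposed roots in anisotropic groups, in $\mf{SL}_n(\mb Z)$, or in any Chevalley group over $\mb Z$. The triangular subgroup of $\mf{SL}_3(\mb Z[1/p])$, on the other hand, is singular but not absorbing in $L\Gamma$. The exceptions disappear if $Q$ also sees the unipotent part of $\Lambda$.

\begin{ThmA}[see Theorem \ref{thm:general}]\label{B}
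Let $S$ be arbitrary, $\Lambda\leqslant\Gamma$ commensurably maximal amenable, and $S_0\subseteq S$ a finite set such that $\mf H(K(S_0))$ is Zariski dense in $\mf H$. If $Q\subseteq A\rtimes\Gamma$ is amenable relative to $A$ and meets $\mf H(K(S_0))$ and $\mf U(K(S_0))$ densely, then $Q\subseteq A\rtimes\Lambda$.
\end{ThmA}

Such an $S_0$ always exists, and any $Q\supseteq L\Lambda$ meets both groups densely. The proof also gives singularity of $\Lambda$. Thus Theorem \ref{B} strengthens \cite[Theorem C]{AC} in its whole range.

We deduce Theorem \ref{A} from a result which identifies the weakest possible non-intertwining hypothesis. There is an obvious obstruction to absorption: a subgroup of $\Lambda$ may lie in an amenable group which is not contained in $\Lambda$. There is exactly one more. It comes from the \emph{dilating} subgroups of Definition \ref{def:dilating}, whose model is the triangular subgroup of $\mf{SL}_2(\mb Z[1/p])$.

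\begin{ThmA}[Theorem \ref{thm:optimal}]\label{C}
Let $S$ be finite, $\Lambda\leqslant\Gamma$ any maximal amenable subgroup and $\mc F$ a family of Zariski closed subgroups of $\Lambda$. The following are equivalent:
\begin{enumerate}
\item in every tracial crossed product, if $Q\subseteq A\rtimes\Gamma$ is amenable relative to $A$ and $Q\cap(A\rtimes\Lambda)\not\prec_{A\rtimes\Lambda}A\rtimes\Sigma'$ for all $\Sigma'\in\mc F$, then $Q\subseteq A\rtimes\Lambda$;
\item the same holds for amenable subalgebras of $R\mathbin{\bar\otimes}L\Gamma$;
\item every Zariski closed and connected subgroup of $\Lambda$ which is dilating, or lies in an amenable subgroup of $\Gamma$ not contained in $\Lambda$, is $\Lambda$-conjugate into a member of $\mc F$.
\end{enumerate}
\end{ThmA}

As in \cite{BC}, the starting point is the measure on $\beta\Gamma$ defined by a $Q$-central state. Since $Q$ no longer contains $\Lambda$, this measure need not be invariant or even quasi-invariant, and the description of stabilizers of measures used in \cite{AC} is of no help. A variant of the vanishing lemma of \cite{BH} shows that the measure is still \emph{recurrent} in a Zariski sense, a notion akin to the faithful recurrence of \cite{EL}. We then determine when two solvable groups can share a recurrent measure. Here we borrow the use of subvarieties of minimal dimension from \cite{Fu} and \cite{AC}. Conversely, a dilating subgroup produces a hyperfinite equivalence relation, whose finite pieces we assemble inside the von Neumann algebra by cutting and stacking.

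For almost $K$-simple groups one case is left undecided. If $\rk_K\mf G=1$ and there is an exposed root, as for $\mf{SL}_2(\mb Z[1/p])$, absorption fails in $R\mathbin{\bar\otimes}L\Gamma$, but we do not know whether it fails in $L\Gamma$.

\section{Preface and notations}

Our notation for algebraic groups is that of \cite{AC,Ma}. The set of places $S$ contains the Archimedean ones; adding them does not change the ring $K(S)$ of $S$-integers. \emph{Unless stated otherwise, $S$ is finite}, and $\mf G_S=\prod_{v\in S}\mf G(K_v)$. The symbols $\mc R$, $\mc R_u$, $\mc Z$ and $\mc N$ stand for radical, unipotent radical, center and normalizer. For a connected group $\mf L$, the adjoint group of $\mf L/\mc R(\mf L)$ is denoted by $\overline{\mf L}$.

We fix a connected $K$-group $\mf G\leqslant\mf{GL}_n$, and put $\Gamma=\mf G(K(S))$ and $\Gamma_{\mf H}=\Gamma\cap\mf H$. For $\Sigma\leqslant\Gamma$ we use the following terms:
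\begin{itemize}
\item the \emph{hull} of $\Sigma$ is the identity component of its Zariski closure;
\item a subgroup of $\Sigma$ is \emph{small} if its hull is strictly smaller than that of $\Sigma$;
\item a subset of $\Sigma$ is \emph{thin} if it is a finite union of cosets of small subgroups.
\end{itemize}
A thin set is never all of $\Sigma$. Every small subgroup lies in one of the countably many small Zariski closed subgroups.

Amenable subgroups of $\mf G(K)$ are virtually solvable \cite{Ti}, so maximal amenable subgroups of $\Gamma$ are Zariski closed in $\Gamma$. We freely use the following standard facts \cite[I.3]{Ma}, \cite[Chapter 5]{PR}.
\begin{itemize}
\item $S$-arithmetic subgroups of $\mf G$ are discrete in $\mf G_S$, and their images under surjective $K$-morphisms are $S$-arithmetic.
\item In a unipotent group $\mf U$ they are Zariski dense, and cocompact in $\mf U_S$.
\item In a torus they are finitely generated.
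\item In a semisimple group they are lattices, hence finite if amenable.
\end{itemize}

All von Neumann subalgebras are unital. For $X\subseteq\Gamma$, let $e_X$ be the projection of $L^2(A\rtimes\Gamma)$ onto the closed span of the spaces $Au_g$, $g\in X$. For $\Sigma\leqslant\Lambda$ and $B\subseteq N=A\rtimes\Lambda$, Popa's theorem \cite[Section 2]{Po}, \cite[Theorem F.12]{BO} says that the following are equivalent:
\begin{itemize}
\item $B\not\prec_NA\rtimes\Sigma$;
\item $L^2N$ has no non-zero $B$-$(A\rtimes\Sigma)$-subbimodule of finite dimension over $A\rtimes\Sigma$;
\item $\inf_{u\in\mc U(B)}\|e_{F\Sigma F}(u)\|_2=0$ for every finite $F\subseteq\Lambda$.
\end{itemize}
This property passes to corners of $B$. A subalgebra $Q\subseteq M=A\rtimes\Gamma$ is \emph{amenable relative to $A$} if the basic construction $\langle M,A\rangle$ has a $Q$-central state extending $\tau$ \cite[Theorem 2.1]{OP}. Every amenable $Q$ has this property.

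\section{Dilating algebraic subgroups}

\begin{Def}\label{def:dilating}
A connected $K$-subgroup of an adjoint semisimple $K$-group is a \textbf{dilation group} if it is generated by its tori and lies between $\mc R_u(\mf P)$ and $\mc R(\mf P)$ for some $K$-parabolic subgroup $\mf P$.

A connected solvable $K$-subgroup $\mf H\leqslant\mf G$ is \textbf{dilating} if there is a connected $K$-subgroup $\mf H\leqslant\mf L\leqslant\mf G$ such that the image of $\mf H$ in $\overline{\mf L}$ is a non-trivial dilation group. A subgroup of $\Gamma$ is dilating if its hull is.
\end{Def}

Thus a dilation group has the form $\mf Z\ltimes\mf V$, where $\mf V=\mc R_u(\mf P)$ and $\mf Z$ is a $K$-torus central in a Levi subgroup of $\mf P$. Being generated by tori means having no non-trivial unipotent quotient. Equivalently, all weights of $\mf Z$ on $\mf V/[\mf V,\mf V]$ are non-trivial. The group is trivial if and only if $\mf V$ is.

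In the rest of this section $\Lambda$ is commensurably maximal amenable, $\mf H$ is its hull, $\mf U=\mc R_u(\mf H)$ and $\mf P=\mc N_{\mf G}(\mf U)$. We need the following variant of the structure results in \cite[Section 3]{AC}.

\begin{Lemma}\label{lem:structure}
Let $S$ be arbitrary.
\begin{enumerate}
\item We have $\Lambda=\Gamma\cap\mc N_{\mf G}(\mf H)$, and $\Gamma_{\mf L}\leqslant\Lambda$ for every solvable $K$-subgroup $\mf L\geqslant\mf H$.
\item Let $\mf L\geqslant\mf H$ be a connected $K$-subgroup. Then $\mc R_u(\mf L)\leqslant\mf U$, and $\mc R_u(\mf L)$ is the unipotent radical of a $K$-parabolic subgroup $\mf P'$ containing $\mf L$ and $\mf P$. Moreover, $\mf P$ is parabolic and $\mc R_u(\mf P)=\mf U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $g\in\Gamma$ normalizes $\mf H$, then $\langle g,\Gamma_{\mf H}\rangle$ is solvable, so $\Gamma_{\mf H}$ has finite index in it. Hence $(\Gamma\cap\mc N_{\mf G}(\mf H))/\Gamma_{\mf H}$ is a linear torsion group, which is locally finite by Schur's theorem. So $\Gamma\cap\mc N_{\mf G}(\mf H)$ is amenable. It contains $\Lambda$ and therefore equals $\Lambda$. If $\mf L\geqslant\mf H$ is solvable, then $\Gamma_{\mf L}$ is commensurable to $\Lambda$, so it has hull $\mf H$ and normalizes $\mf H$.

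(ii) Put $\mf W=\mc R_u(\mf L)$. By the Borel--Tits theorem \cite[Proposition 3.1]{BT}, there is a $K$-parabolic $\mf P'\geqslant\mc N_{\mf G}(\mf W)$ with $\mf W\leqslant\mc R_u(\mf P')$. Applying (i) to $\mf H\mc R_u(\mf P')$ gives $\mc R_u(\mf P')\leqslant\mf U$. Then $\mc R_u(\mf P')$ is a normal unipotent subgroup of $\mf L$, so it equals $\mf W$. The case $\mf L=\mf H$ gives the statement about $\mf P$. Finally, $\mc R_u(\mf P')\leqslant\mc R_u(\mf P)$ implies $\mf P\leqslant\mf P'$, as one sees by taking orthogonals for the Killing form of $\overline{\mf G}$.
\end{proof}

Let $\mf P_\alpha$ be minimal among the $K$-parabolic subgroups strictly containing $\mf P$. Let $\pi_\alpha\colon\mf P_\alpha\to\mf G_\alpha$ be the quotient by the kernel of the action on $\mf P_\alpha/\mf P$. Then $\mf G_\alpha$ is adjoint and $K$-simple, and $\pi_\alpha(\mf P)$ is a maximal proper $K$-parabolic subgroup of it.

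\begin{Def}
The root $\alpha$ is \textbf{exposed} if $\pi_\alpha(\Gamma_{\mf P})$ is amenable but not virtually nilpotent.
\end{Def}

\begin{Prop}\label{prop:exposed}
The group $\mf H$ is dilating if and only if $\mf P$ has an exposed root. If $\alpha$ is exposed, then $\rk_K\mf G_\alpha=1$, and the group $\mf L$ of Definition \ref{def:dilating} can be taken inside $\mf P_\alpha$.
\end{Prop}
\begin{proof}
Write $\mf M_\alpha$ for the semisimple group $\pi_\alpha(\mf P)/\mc R(\pi_\alpha(\mf P))$.

Suppose that $\mf H$ is dilating in $\mf L$. Let $\mf P_{\mf L}\lneq\mf L$ be the preimage of the corresponding parabolic subgroup of $\overline{\mf L}$. Let $\mf W=\mc R_u(\mf L)$ and $\mf P'$ be as in Lemma \ref{lem:structure}. We have $\mf H\leqslant\mc R(\mf P_{\mf L})$. The groups $\mf U\leqslant\mc R_u(\mf P_{\mf L})$ both contain $\mf W$ and have the same image in $\overline{\mf L}$, so they coincide. Hence $\mf L\cap\mf P=\mf P_{\mf L}$ and
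\[
\dim\mf L/\mf P_{\mf L}=\dim\mf U/\mf W=\dim\mf P'/\mf P>0.
\]
The orbit $\mf L/\mf P_{\mf L}\subseteq\mf P'/\mf P$ is complete and of full dimension, so $\mf P'=\mf L\mf P$. In particular $\mf L$ contains all $\mf P'$-conjugates of $\mf U$.

Choose $\mf P_\alpha\leqslant\mf P'$. The conjugates of $\pi_\alpha(\mf U)$ generate $\mf G_\alpha$, so $\pi_\alpha(\mf L\cap\mf P_\alpha)=\mf G_\alpha$. As $\ker\pi_\alpha\leqslant\mf P$, it follows that $\pi_\alpha(\mf P_{\mf L})=\pi_\alpha(\mf P)$, whence $\pi_\alpha(\mf H)\leqslant\mc R(\pi_\alpha(\mf P))$. The kernel of $\mf L\to\overline{\mf L}$ is a solvable normal subgroup of $\mf L\cap\mf P_\alpha$, so it is killed by $\pi_\alpha$. Therefore $\pi_\alpha(\mf H)$ is generated by tori. It contains $\pi_\alpha(\mf U)\neq1$, so it is not nilpotent, and $\pi_\alpha(\Gamma_{\mf P})$ is not virtually nilpotent.

Let $\mf M/\mf U$ be the product of the simple factors of $\mf P/\mf U$ which survive in $\mf M_\alpha$. As $\mf H$ has trivial image in $\mf M_\alpha$, the group $\mf H/\mf U$ commutes with $\mf M/\mf U$. Thus $\Gamma_{\mf M}\leqslant\Lambda$ by Lemma \ref{lem:structure}. The images of $\Gamma_{\mf M}$ and $\Gamma_{\mf P}$ in $\mf M_\alpha$ are commensurable, so $\pi_\alpha(\Gamma_{\mf P})$ is amenable. Hence $\alpha$ is exposed.

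Conversely, let $\alpha$ be exposed. The image of $\Gamma_{\mf P}$ in $\mf M_\alpha$ is finite. Hence $\mf M_\alpha$ is anisotropic, $\rk_K\mf G_\alpha=1$, and $\pi_\alpha(\mf H)\leqslant\mc R(\pi_\alpha(\mf P))$. Lemma \ref{lem:structure} gives $\Gamma_{\mc R(\mf P)}\leqslant\Lambda$, so $\pi_\alpha(\Gamma_{\mf H})$ has finite index in $\pi_\alpha(\Gamma_{\mf P})$. Thus $\pi_\alpha(\mf H)=\mf Z\ltimes\pi_\alpha(\mf U)$ for a $K$-torus $\mf Z\neq1$.

The weights of $\mf Z$ on the abelianization of $\pi_\alpha(\mf U)$ are the restrictions of the absolute simple roots outside the Levi factor. They form a single Galois orbit because $\pi_\alpha(\mf P)$ is maximal, and they are not all trivial because $\mf G_\alpha$ is adjoint. So none is trivial, and $\pi_\alpha(\mf H)$ is a non-trivial dilation group. Let $\mf J$ be the normal closure of $\mf U$ in $\mf P_\alpha$ and put $\mf L=\mf J\mf H$. The map $\mf J/\mc R_u(\mf P_\alpha)\to\mf G_\alpha$ is an isogeny and $\mf L/\mf J$ is solvable, so $\pi_\alpha$ identifies $\overline{\mf L}$ with $\mf G_\alpha$.
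\end{proof}

\section{$K(S)$-points}

The next notion will replace invariance of measures. No quasi-invariance is assumed.

\begin{Def}
Let $\Sigma\leqslant\Gamma$ act on a measurable space $Y$. A \textbf{block} is a measurable set $E$ such that for each $\lambda\in\Sigma$ either $\lambda E=E$ or $\lambda E\cap E=\emptyset$. A measure on $Y$ is $\Sigma$-\textbf{recurrent} if it vanishes on all blocks whose stabilizer is small in $\Sigma$.
\end{Def}

Finite invariant measures are recurrent, since small subgroups have infinite index. Recurrence passes to smaller measures and to images under equivariant maps.

\begin{Lemma}\label{lem:recurrence}
Let $\nu\neq0$ be a measure on $Y$.
\begin{enumerate}
\item If $\nu$ is $\Sigma$-recurrent and $\Sigma'$ is small, then every measurable equivariant map $\kappa\colon Y\to\ell^1(\Sigma/\Sigma')$ vanishes almost everywhere.
\item If $\nu$ is $\Sigma$-recurrent, it is recurrent for every finite index subgroup of $\Sigma$.
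\item There is a block $E$ with $\nu(E)>0$ such that $\nu|_E$ is recurrent for the stabilizer of $E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) For a non-empty finite $\Phi\subseteq\Sigma/\Sigma'$, consider the set of $y$ such that $\kappa(y)\neq0$ and $|\kappa(y)|$ attains its maximum exactly on $\Phi$. It is empty or a block with the same stabilizer as $\Phi$, and this stabilizer is small.

(ii) Let $E$ be a block for the subgroup, with small stabilizer $\Sigma'$. Apply (i) to the map sending $y$ to the indicator function of the finite set $\{\lambda\Sigma':y\in\lambda E\}$.

(iii) Among the blocks of positive measure take one, $E$, whose stabilizer $\Sigma_1$ has a hull of minimal dimension. If $E'$ is a $\Sigma_1$-block meeting $E$, then $E\cap E'$ is a $\Sigma$-block whose stabilizer is that of $E'$ in $\Sigma_1$. If the latter is small in $\Sigma_1$, minimality gives $\nu(E\cap E')=0$.
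\end{proof}

We equip the Stone--\v Cech compactification $\beta\Gamma$ with its Baire $\sigma$-algebra.

\begin{Prop}\label{prop:common}
Let $S$ be arbitrary, let $S_1\subseteq S$ be finite, and let $\Sigma_1,\dots,\Sigma_r\leqslant\mf G(K(S_1))$ be amenable. Let $\mf L$ be the group generated by their hulls $\mf H_1,\dots,\mf H_r$. If a non-zero finite measure on $\beta\Gamma$ is recurrent for every $\Sigma_i$, then the image of every $\mf H_i$ in $\overline{\mf L}$ is a dilation group, possibly trivial.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:recurrence} we may assume $\Sigma_i\leqslant\mf H_i$. We also let $S_1$ contain the Archimedean places. Take a finite extension $K'/K$ over which the image of each $\mf H_i$ lies in a split Borel subgroup of $\overline{\mf L}$. Let $S'$ be the set of places above $S_1$, let $\mf X$ be the variety of Borel subgroups of $\overline{\mf L}$, and put
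\[
Y=\prod_{w\in S'}\mf X(K'_w).
\]
Since $\Gamma_{\mf L}$ acts freely on $\Gamma$, there is a $\Gamma_{\mf L}$-equivariant map $\Gamma\to Y$. It extends continuously to $\beta\Gamma$. The image $\nu$ of the given measure is recurrent for every $\Sigma_i$.

\begin{Claim}\label{claim:generic}
For $w\in S'$ and every proper subvariety $\mf Y\subset\mf X$, we have $\nu\{y:y_w\in\mf Y\}=0$.
\end{Claim}
\begin{proof}[Proof of Claim]
Work over an algebraic closure of $K'_w$. Let $\mf Y$ be an irreducible closed subvariety of minimal dimension for which this measure is positive. Consider the set of $y$ such that $y_w$ lies in $\mf Y$ but in no other $\Sigma_i$-translate of $\mf Y$. By minimality it has positive measure, and it is a block with the same stabilizer as $\mf Y$. This stabilizer is not small, so $\mf H_i$ preserves $\mf Y$. This holds for all $i$. Hence $\mf L$ preserves $\mf Y$, and $\mf Y=\mf X$.
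\end{proof}

Fix $i$. Write the image of $\mf H_i$ as $\mf H'=\mf Z\ltimes\mf V$ inside a split Borel subgroup $\mf T\ltimes\mf N$, with $\mf Z\leqslant\mf T$ and $\mf V\leqslant\mf N$. The open Bruhat cell of $\mf X$ is identified with $\mf N$, where $vz\in\mf H'$ acts by $x\mapsto vzxz^{-1}$.

\begin{Claim}\label{claim:trivial}
Let $\rho\colon\mf H'\to\mf J$ be a morphism of $K'$-groups. Suppose that a $K'$-morphism $\Phi$ from a non-empty invariant open subset of $\mf N$ to $\mf J$ satisfies $\Phi(hx)=\rho(h)\Phi(x)$. Then $\rho$ is trivial.
\end{Claim}
\begin{proof}[Proof of Claim]
By Claim \ref{claim:generic}, applying $\Phi$ in each coordinate sends $\nu$ to a non-zero $\Sigma_i$-recurrent measure on $\mf J_{S'}$. The group $\Sigma_i$ acts there through a discrete group of left translations. The translates of a Borel fundamental domain are countably many blocks covering $\mf J_{S'}$, and their stabilizer is the kernel of $\Sigma_i\to\mf J$. So this kernel is Zariski dense in $\mf H_i$.
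\end{proof}

Let $\chi$ be a weight of $\mf Z$ on $\operatorname{Lie}\mf N/\operatorname{Lie}\mf V$. This is the tangent space of the affine variety $\mf V\backslash\mf N$ at a $\mf Z$-fixed point. By complete reducibility there is a regular function $f\neq0$ on $\mf N$ with $f(vzxz^{-1})=\chi(z)f(x)$. Claim \ref{claim:trivial} gives $\chi=1$. Therefore $\operatorname{Lie}\mf V$ contains the Lie algebra $\mathfrak n_1$ generated by the positive root spaces on which $\mf Z$ acts non-trivially.

Let $\mf P$ be the standard parabolic subgroup whose Levi factor is given by the simple roots trivial on $\mf Z$. Bracketing with a $\mf Z$-fixed positive root vector preserves the span of the generators of $\mathfrak n_1$, so $\mathfrak n_1$ is an ideal of $\operatorname{Lie}\mf N$. It lies in $\operatorname{Lie}\mc R_u(\mf P)$ and contains all simple root spaces outside the Levi factor. Hence $\mathfrak n_1=\operatorname{Lie}\mc R_u(\mf P)$. Thus $\mc R_u(\mf P)\leqslant\mf V$, and $\mf Z$ acts trivially on $\mf J=\mf N/\mc R_u(\mf P)$.

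Apply Claim \ref{claim:trivial} to the quotient map $\mf N\to\mf J$ and to $\rho(vz)=v\mc R_u(\mf P)$. We get $\mf V=\mc R_u(\mf P)$. In particular $\mf P$, the normalizer of $\mf V$, is defined over $K$. By the choice of $\mf P$, the torus $\mf Z$ lies in $\mc R(\mf P)$ and has no trivial weight on $\mf V/[\mf V,\mf V]$.
\end{proof}

\subsection{Singularity and absorption}

The first part of the next lemma is the mechanism behind \cite[Theorem A]{BC}. The second is a variant of the vanishing lemma in \cite[Section 2]{BH}. Both hold for any countable group.

\begin{Lemma}\label{lem:measure}
Let $Q\subseteq M=A\rtimes\Gamma$ be amenable relative to $A$. There is a probability measure $\mu$ on $\beta\Gamma$ with the following properties.
\begin{enumerate}
\item If $\mu$ and $g_*\mu$ are singular, then $Q$ is orthogonal to $Au_g$.
\item Let $\Lambda\leqslant\Gamma$, and let $E$ be a $\Lambda$-block with stabilizer $\Sigma$ and $\mu(E)>0$. Then $Q\cap(A\rtimes\Lambda)\prec_{A\rtimes\Lambda}A\rtimes\Sigma$.
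\end{enumerate}
\end{Lemma}
\begin{proof}
Let $(\mc H,\xi)$ be the GNS representation of a $Q$-central state on $\langle M,A\rangle$ extending $\tau$. By centrality, $(T\xi)\cdot b=Tb\xi$ defines a right action of $Q$ which commutes with $\langle M,A\rangle$. The representation of $C(\beta\Gamma)=\ell^\infty\Gamma\subseteq\langle M,A\rangle$ has spectral projections $1_E$. They commute with $A$ and with the right action of $Q$, and $u_g1_Eu_g^*=1_{gE}$. Put $\mu(E)=\langle1_E\xi,\xi\rangle$.

(i) Choose $E$ with $\mu(E)=1$ and $\mu(g^{-1}E)=0$. For $b\in Q$ and $a\in A$, the projection $1_E$ fixes $b\xi=\xi\cdot b$ and kills $au_g\xi$. Hence $\tau(b^*au_g)=0$.

(ii) Put $N=A\rtimes\Lambda$ and $B=Q\cap N$. The isometry $V\colon L^2N\to\mc H$, $x\mapsto x\xi$, is $N$-$B$-bimodular. So the non-zero positive operator $T=V^*1_EV$ commutes with the right action of $B$. It also commutes with the left actions of $A$ and $\Sigma$, hence with $A\rtimes\Sigma$. Its canonical trace in the commutant of $A\rtimes\Sigma$ is
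\[
\sum_{\lambda\in\Sigma\backslash\Lambda}\langle Tu_\lambda,u_\lambda\rangle=\sum_{\lambda\in\Sigma\backslash\Lambda}\mu(\lambda^{-1}E)\leqslant1.
\]
A spectral subspace of $T$ is thus a non-zero $(A\rtimes\Sigma)$-$B$-bimodule of finite left dimension. Taking adjoints gives the required bimodule.
\end{proof}

\begin{Thm}\label{thm:general}
Let $S$ be arbitrary and let $\Lambda\leqslant\Gamma$ be commensurably maximal amenable, with hull $\mf H$ and $\mf U=\mc R_u(\mf H)$. Let $S_0\subseteq S$ be finite and such that $\Sigma_1=\mf H(K(S_0))$ is Zariski dense in $\mf H$. Put $\Sigma_2=\mf U(K(S_0))$.
\begin{enumerate}
\item If a probability measure $\mu$ on $\beta\Gamma$ is recurrent for $\Sigma_1$ and $\Sigma_2$, then $\mu$ and $g_*\mu$ are singular for all $g\in\Gamma\setminus\Lambda$.
\item If $Q\subseteq A\rtimes\Gamma$ is amenable relative to $A$ and meets $\Sigma_1$ and $\Sigma_2$ densely, then $Q\subseteq A\rtimes\Lambda$.
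\end{enumerate}
\end{Thm}
\begin{proof}
Suppose that $\mu\wedge g_*\mu\neq0$. This measure is recurrent for $\Sigma_1$, $\Sigma_2$ and $g\Sigma_1g^{-1}$, which lie in $\mf G(K(S_1))$ for some finite $S_1$. Let $\mf L$ be generated by $\mf H$ and $g\mf Hg^{-1}$. By Proposition \ref{prop:common}, the images of $\mf U$ and $\mf H$ in $\overline{\mf L}$ are dilation groups. The first is unipotent, hence trivial. It is the unipotent radical of the second, so the second is trivial too. Then $\overline{\mf L}$ is a quotient of $g\mf Hg^{-1}$, and $\mf L$ is solvable. Lemma \ref{lem:structure} gives $g\Sigma_1g^{-1}\leqslant\Lambda$, hence $g\mf Hg^{-1}=\mf H$, hence $g\in\Lambda$. This proves (i), and (ii) follows by Lemma \ref{lem:measure}.
\end{proof}

\begin{Rem}
The set $S_0$ exists. Indeed, for large finite $S_0$ the hull of $\mf H(K(S_0))$ is a fixed group $\mf H_0$. It is normal in $\mf H$, and the image of $\Gamma_{\mf H}$ in $(\mf H/\mf H_0)(K)$ is a Zariski dense torsion group. Linear torsion groups over a number field are finite, so $\mf H_0=\mf H$. Since invariant probability measures are recurrent, (i) contains the singularity theorem of \cite{AC}.
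\end{Rem}

\subsection{Failure of absorption}\label{sec:failure}

Let $\mf H$ be dilating in $\mf L$, and suppose that $\Gamma_{\mf H}$ is Zariski dense in $\mf H$. Write $\mf H'=\mf Z\ltimes\mf V$ for the image of $\mf H$ in $\overline{\mf L}$. Fix a finite index subgroup $\Delta\leqslant\Gamma_{\mf L}$ and put $\Sigma=\Delta\cap\mf H$. The group $\Delta$ is not amenable, as its image in $\overline{\mf L}$ is infinite. The group $\Sigma$ acts on $\mf V_S$ through $\mf H'$ by $(vz)\cdot x=vzxz^{-1}$. Let $T$ be the image of $\Sigma$ in $\mf Z$.

\begin{Lemma}\label{lem:haar}
The Haar measure of $\mf V_S$ is $\Sigma$-recurrent.
\end{Lemma}
\begin{proof}
Let $E$ be a block of positive measure and $\Sigma_1$ its stabilizer. Let $\mf H_1$ be the Zariski closure of $\Sigma_1$, with image $\mf H_1'$ in $\mf H'$. The image of $\Sigma$ meets $\mf V$ in a cocompact lattice $\Upsilon\leqslant\mf V_S$, and $T$ acts on $\Upsilon\backslash\mf V_S$ preserving the finite Haar measure. Poincar\'e recurrence gives:
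\begin{itemize}
\item[$(*)$] if $t\in T$ and $E'\subseteq E$ has positive measure, then for infinitely many $k\geqslant1$ there is $\lambda\in\Sigma$ with image $t^k$ such that $\lambda E'\cap E'\neq\emptyset$. Any such $\lambda$ lies in $\Sigma_1$.
\end{itemize}
As $T$ is finitely generated and Zariski dense in $\mf Z$, the group $\mf H_1'$ maps onto $\mf Z$. So $\mf H_1'=y\mf Zy^{-1}\ltimes\mf V_1$ with $y\in\mf V$ and $\mf V_1\leqslant\mf V$.

Suppose that $\mf V_1\neq\mf V$. Then $\mf V_1[\mf V,\mf V]\neq\mf V$. Hence over a finite extension $K'$ there is a non-zero homomorphism $\ell\colon\mf V\to\mf G_a$ which vanishes on $\mf V_1$ and satisfies $\ell(zxz^{-1})=\chi(z)\ell(x)$ for a character $\chi$. We have $\chi\neq1$ because $\mf H'$ is a dilation group. The function $f=\ell-\ell(y)$ satisfies $f(h\cdot x)=\chi(h)f(x)$ for $h\in\mf H_1'$.

Choose $t\in T$ such that $\chi(t)$ is not a root of unity. It is a unit at all places not above $S$, so by Kronecker's theorem $|\chi(t)|_w\neq1$ for a place $w$ above some $v\in S$. For large $c$ the set $E'=\{x\in E:c^{-1}\leqslant|f(x_v)|_w\leqslant c\}$ has positive measure. By $(*)$, $c^{-2}\leqslant|\chi(t)|_w^k\leqslant c^2$ for infinitely many $k$, which is absurd.

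Thus $\mf H_1'=\mf H'$, and the images of $\Sigma\cap\mf H_1$ and $\Sigma$ in $\mf H'$ are commensurable. The kernel of $\Sigma\to\mf H'$ acts trivially, so it lies in $\Sigma_1$. Therefore $\Sigma\cap\mf H_1$ has finite index in $\Sigma$, and $\mf H_1=\mf H$.
\end{proof}

Fix a normal subgroup $D$ of $\Delta$ contained in $\Sigma\cap\mc R(\mf L)$. Call $X\subseteq\Sigma$ \emph{$D$-thin} if it is a finite union of cosets of small subgroups containing $D$. We identify such sets, and $\Sigma$ itself, with their images in $\Delta/D$. For non-empty finite sets $F,C\subseteq\Delta/D$ put
\[
\rho_{F,X}(C)=\frac1{|C|}\sum_{f\in F}\sum_{c\in C}\frac{|fC\cap Xfc|}{|fC\cap\Sigma fc|}.
\]

\begin{Lemma}\label{lem:finite}
Given $F$, a $D$-thin set $X$ and $\varepsilon,\delta>0$, there is a non-empty finite $C\subseteq\Delta/D$ such that $\rho_{F,X}(C')<\varepsilon$ for all $C'\subseteq C$ with $|C'|\geqslant\delta|C|$.
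\end{Lemma}
\begin{proof}
For $\eta>0$ and $f\in F$, at most $\eta|C|$ points $c\in C'$ satisfy $|fC'\cap\Sigma fc|<\eta|fC\cap\Sigma fc|$. Hence
\[
\rho_{F,X}(C')\leqslant\delta^{-1}\bigl(\eta|F|+\eta^{-1}\rho_{F,X}(C)\bigr),
\]
and it suffices to make $\rho_{F,X}(C)$ arbitrarily small.

Let $\mf M\ltimes\mf V$ be the parabolic subgroup of $\overline{\mf L}$ attached to $\mf H'$, with $\mf Z$ central in $\mf M$. Let $\mf M\ltimes\mf V^-$ be its opposite. The closed solvable subgroup $T\mf V_S^-\leqslant\overline{\mf L}_S$ is unimodular by the product formula. So $\Delta/D$ acts essentially freely on
\[
\Omega=\overline{\mf L}_S/T\mf V^-_S\times[0,1]^{\Delta/D}
\]
preserving a $\sigma$-finite measure. The map $\Delta/D\to\overline{\mf L}_S$ has solvable kernel and discrete image, so this action is amenable \cite[Section 4.3]{Zi}. Its orbit relation is therefore hyperfinite \cite{CFW}.

\begin{Claim}\label{claim:sections}
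If $\Sigma'$ is small in $\Sigma$, every measurable $\Sigma$-equivariant map $\kappa\colon\Omega\to\ell^2(\Sigma/\Sigma')$ vanishes almost everywhere.
\end{Claim}
\begin{proof}[Proof of Claim]
The big cell identifies $\overline{\mf L}_S/T\mf V_S^-$ with $\mf V_S\times\mf M_S/T$ up to a null set. As $T$ is central in $\mf M_S$, the group $\Sigma$ acts trivially on the second factor. Replace $\kappa$ by $|\kappa|^2/\|\kappa\|^2$ where it is non-zero. Integrate over $[0,1]^{\Delta/D}$, and over $\mf M_S/T$ against a probability measure in the Haar class. The result is an equivariant map $\mf V_S\to\ell^1(\Sigma/\Sigma')$, which vanishes by Lemmas \ref{lem:haar} and \ref{lem:recurrence}.
\end{proof}

Take $E\subseteq\Omega$ of finite positive measure, and finite equivalence relations $\mc S_k$ increasing to the orbit relation on $E$. Put $C_k(x)=\{c\in\Delta/D:(cx,x)\in\mc S_k\}$. For a small subgroup $\Sigma'\geqslant D$ define
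\[
\kappa_k(x)=\frac1{|C_k(x)\cap\Sigma|}\sum_{c\in C_k(x)\cap\Sigma}\delta_{c^{-1}\Sigma'}.
\]
In $L^2(E;\ell^2(\Sigma/\Sigma'))$ this is the orthogonal projection of the constant function $\delta_{\Sigma'}$ onto the space of those $\kappa$ with $\kappa(cx)=c\kappa(x)$ for $c\in C_k(x)\cap\Sigma$. These spaces decrease. An element of their intersection extends equivariantly to $\Sigma E$, and by zero to $\Omega$, so it vanishes by Claim \ref{claim:sections}. Hence $\kappa_k\to0$.

The value of $\kappa_k(x)$ at $b^{-1}\Sigma'$ is the proportion of $C_k(x)\cap\Sigma$ which lies in $\Sigma'b$. Applying the same argument to $fE$ with the translated relations, we obtain
\[
\int_E\sum_{f\in F}\frac{|fC_k(x)f^{-1}\cap X|}{|fC_k(x)f^{-1}\cap\Sigma|}\,dx\longrightarrow0.
\]
Since $C_k(cx)=C_k(x)c^{-1}$ for $c\in C_k(x)$, the average of the integrand over the $\mc S_k$-class of $x$ is $\rho_{F,X}(C_k(x))$. The measure is invariant, so $\int_E\rho_{F,X}(C_k(x))\,dx\to0$.
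\end{proof}

We now realize these finite sets inside a von Neumann algebra $M$, in one of two situations:
\begin{enumerate}[label=(\Roman*)]
\item $M=R\mathbin{\bar\otimes}L\Gamma$, $D=1$ and $A_0=R$;
\item $M=L\Gamma$ and $A_0=LD$, where either $LD$ is of type II$_1$, or $D$ is abelian and $\Delta/D$ acts essentially freely on its dual.
\end{enumerate}
For a subgroup $\Lambda$ we write $M_\Lambda$ for $R\mathbin{\bar\otimes}L\Lambda$ or $L\Lambda$, respectively. An element of $A_0u_g$, $g\in\Delta$, has \emph{degree} $gD$. Degrees multiply, since $u_g$ normalizes $A_0$.

A \emph{tower} is a finite family $(v_i)$ of non-zero partial isometries, each having a degree, with a common initial projection (the \emph{base}) and orthogonal final projections (the \emph{levels}). All these projections lie in $A_0$. A \emph{castle} is a countable family of towers whose levels form a partition of $1$. Its \emph{algebra} is the direct sum of the matrix algebras spanned by the $v_iv_j^*$.

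Suppose that the base of $(v_i)$ is partitioned into the levels of some towers $(w_c)$. Then we can \emph{refine} the castle, replacing $(v_i)$ by the towers $(v_iw_c)_{i,c}$. This enlarges its algebra. Consequently, the algebras of a sequence of successive refinements generate an amenable subalgebra of $M$.

\begin{Prop}\label{prop:castles}
In situations \textup{(I)} and \textup{(II)} the following hold.
\begin{enumerate}
\item If $\Lambda\geqslant D$ is amenable, there is a castle whose algebra is not contained in $M_\Lambda$.
\item Given a $D$-thin set $X$ and $\varepsilon>0$, every castle has a refinement whose algebra contains a unitary $u\in M_\Sigma$ with $\|e_X(u)\|_2^2\leqslant\varepsilon$.
\end{enumerate}
\end{Prop}
\begin{proof}
We first construct single towers.

\begin{Claim}\label{claim:tower}
For every non-zero projection $p\in A_0$ there is $\delta>0$ with the following property. Every non-empty finite $C\subseteq\Delta/D$ has a subset $C'$ with $|C'|\geqslant\delta|C|$ for which there is a tower $(w_c)_{c\in C'}$ with levels under $p$ and $w_c$ of degree $c$. If $p=1$, one can take $\delta=1$.
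\end{Claim}
\begin{proof}[Proof of Claim]
Write the center of $A_0$ as $L^\infty(Y)$ and let $\ctr$ be the center-valued trace. Choose $s>0$ and a set $Y_0$ of measure $\delta>0$ on which $\ctr(p)\geqslant s$. The mean of $|\{c\in C:cy\in Y_0\}|$ is $\delta|C|$. So there are $C'$ of the required size and a set $Y_1$ of positive measure with $C'Y_1\subseteq Y_0$.

If $A_0$ is of type II$_1$, take a projection $q$ with $\ctr(q)=s|C|^{-1}1_{Y_1}$. If $A_0$ is abelian, let $q$ be the indicator function of a non-null subset of $Y_1$ with disjoint $C'$-translates. Lifting $C'$ to $\Delta$, we have in both cases $\sum_{c\in C'}\ctr(u_cqu_c^*)\leqslant\ctr(p)$. Hence there are partial isometries $a_c\in A_0$ with initial projections $u_cqu_c^*$ and orthogonal final projections under $p$. Put $w_c=a_cu_c$.
\end{proof}

(i) Take $g\in\Delta\setminus\Lambda$ and apply the claim to $p=1$ and $C=\{D,gD\}$. The algebra of the resulting tower contains a non-zero element of degree $gD$, which is orthogonal to $M_\Lambda$. The complement of the two levels, if non-zero, is a tower by itself.

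(ii) Consider a tower $(v_i)$ of the castle, with base $p$ and degrees $f_i$, and put $F=\{f_i\}$. By Claim \ref{claim:tower} and Lemma \ref{lem:finite}, under every non-zero projection of $pA_0p$ lie the levels of a tower $(w_c)_{c\in C'}$ with $\rho_{F,X}(C')<\varepsilon$. A maximal orthogonal family of such towers therefore fills $p$. Refine each tower of the castle in this way.

Fix $i$ and one tower $(w_c)_{c\in C'}$, with base $q$. Partition $C'$ according to the coset $\Sigma f_ic$. For $c,c'$ in the same class $O$, the matrix unit $v_iw_cw_{c'}^*v_i^*$ has degree $f_ic(f_ic')^{-1}$ and lies in $M_\Sigma$. In the matrix algebra spanned by these units take the Fourier matrix, whose entries have modulus $|O|^{-1/2}$. The sum $u$ of all these matrices is a unitary in $M_\Sigma$.

Distinct matrix units are orthogonal in $L^2M$, and $e_X$ fixes or kills each of them according to its degree. So the contribution of $i$ and $(w_c)$ to $\|e_X(u)\|_2^2$ is
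\[
\tau(q)\sum_{c'\in C'}\frac{|f_iC'\cap Xf_ic'|}{|f_iC'\cap\Sigma f_ic'|}\leqslant\varepsilon\,\tau(q)|C'|.
\]
The numbers $\tau(q)|C'|$ add up to $1$, which finishes the proof.
\end{proof}

\subsection{Classification}

Let $\Lambda$ be maximal amenable. Call $\Sigma\leqslant\Lambda$ an \emph{obstruction} if $\Sigma=\Gamma_{\mf H}$, where $\mf H$ is the hull of $\Sigma$, and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\Sigma$ lies in an amenable subgroup of $\Gamma$ which is not contained in $\Lambda$;
\item $\mf H$ is dilating.
\end{enumerate}

\begin{Thm}\label{thm:optimal}
For a family $\mc F$ of Zariski closed subgroups of $\Lambda$, the three conditions of Theorem \ref{C} are equivalent.
\end{Thm}
\begin{proof}
Condition (iii) says that every obstruction is $\Lambda$-conjugate into a member of $\mc F$. The implication (i)$\Rightarrow$(ii) is trivial.

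(iii)$\Rightarrow$(i). Let $Q$ be as in (i) and $\mu$ as in Lemma \ref{lem:measure}. It suffices to show that $\nu=\mu\wedge g_*\mu\neq0$ implies $g\in\Lambda$. Apply Lemma \ref{lem:recurrence}(iii) first to $\Lambda$ and then to $g\Lambda g^{-1}$. We get $\Lambda$-blocks $E_1,E_2$ with stabilizers $\Sigma_1,\Sigma_2$ such that $\nu|_{E_1\cap gE_2}$ is non-zero and recurrent for $\Sigma_1$ and $g\Sigma_2g^{-1}$. Let $\mf H_i$ be the hull of $\Sigma_i$.

As $\mu(E_i)>0$, we have $Q\cap(A\rtimes\Lambda)\prec_{A\rtimes\Lambda}A\rtimes\Sigma_i$. Finitely many cosets of $\Gamma_{\mf H_i}$ cover $\Sigma_i$. So by (iii) and the hypothesis on $Q$, neither $\Gamma_{\mf H_1}$ nor $\Gamma_{\mf H_2}$ is an obstruction.

Let $\mf L$ be generated by $\mf H_1$ and $g\mf H_2g^{-1}$. Neither group is dilating, so by Proposition \ref{prop:common} both have trivial image in $\overline{\mf L}$. Thus $\mf L$ is solvable. The amenable group $g^{-1}\Gamma_{\mf L}g$ contains $\Gamma_{\mf H_2}$, so it lies in $\Lambda$. Then the amenable group $g\Lambda g^{-1}$ contains $\Gamma_{\mf H_1}$, so it lies in $\Lambda$ as well. By maximality $g$ normalizes $\Lambda$. Hence $\langle\Lambda,g\rangle$ is amenable, and $g\in\Lambda$.

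(ii)$\Rightarrow$(iii). Let $\Sigma=\Gamma_{\mf H}$ be an obstruction which is not conjugate into a member of $\mc F$. Members of $\mc F$ are Zariski closed, so their conjugates meet $\Sigma$ in small subgroups of $\Sigma$. Hence $\Sigma\cap F\Sigma'F$ is thin in $\Sigma$ for $\Sigma'\in\mc F$ and finite $F\subseteq\Lambda$. To contradict (ii), it suffices to find an amenable $Q\not\subseteq M_\Lambda$ such that for every thin $X\subseteq\Sigma$ there are unitaries $u\in Q\cap M_\Sigma$ with $\|e_X(u)\|_2$ arbitrarily small.

In case (a), take the von Neumann algebra of the amenable overgroup and $u=u_\sigma$ with $\sigma\in\Sigma\setminus X$. In case (b), use situation (I) with $\Delta=\Gamma_{\mf L}$. There is an increasing sequence of thin sets $X_k$ which eventually contains every thin set. Start with the castle of Proposition \ref{prop:castles}(i), and refine it successively by Proposition \ref{prop:castles}(ii) with $X=X_k$ and $\varepsilon=1/k$. The algebras of these castles generate the required $Q$.
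\end{proof}

\begin{Thm}\label{thm:classification}
Let $\Lambda$ be commensurably maximal amenable. Conditions \textup{(i)--(iii)} of Theorem \ref{A} are equivalent. If $\mf G$ is almost $K$-simple and $\rk_K\mf G\neq1$, they are equivalent to \textup{(iv)}.
\end{Thm}
\begin{proof}
Let $\mf H$ be the hull of $\Lambda$, and apply Theorem \ref{thm:optimal} to the family of small Zariski closed subgroups. The only possible obstruction outside this family is $\Gamma_{\mf H}$. An amenable overgroup of $\Gamma_{\mf H}$ has hull $\mf H$, so it lies in $\Lambda$ by Lemma \ref{lem:structure}. Thus $\Gamma_{\mf H}$ is an obstruction exactly when $\mf H$ is dilating. Proposition \ref{prop:exposed} now gives the first assertion.

Clearly (i) implies (iv). Let $\mf G$ be almost $K$-simple with $\rk_K\mf G\neq1$, and let $\alpha$ be exposed. We must show that (iv) fails. By Proposition \ref{prop:exposed}, $\mf P_\alpha\neq\mf G$ and $\mf H$ is dilating in some $\mf L\leqslant\mf P_\alpha$. The group $\mf W=\mc R_u(\mf P_\alpha)$ is non-trivial and contained in $\mf H\cap\mc R(\mf L)$.

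The elements of $\mc Z(\mf G)\mf W\setminus\mf W$ have only finitely many characteristic polynomials, all different from $(x-1)^n$. So there is a principal congruence subgroup $\Gamma'\leqslant\Gamma$ containing none of these elements. Put $\Delta=\Gamma'\cap\mf L$, $\Sigma=\Delta\cap\mf H$ and $D=\Gamma'\cap\mf W$. Note that $D$ is normal in $\Gamma_{\mf P_\alpha}$, which contains $\Delta$ and $\Lambda$.

\begin{Claim}
We are in situation \textup{(II)}.
\end{Claim}
\begin{proof}[Proof of Claim]
The group $D$ is Zariski dense in the connected group $\mf W$, so its elements with finite conjugacy class are central in $\mf W$. If $\mf W$ is not abelian, they form a subgroup of infinite index, and this implies that $LD$ is of type II$_1$ \cite{Ka}.

If $\mf W$ is abelian, its centralizer in $\mf G$ is $\mc Z(\mf G)\mf W$, because $\mf G$ is almost $K$-simple. So for $g\in\Delta\setminus D$ there is $d\in D$ with $[g,d]\neq1$. The characters fixed by $g$ are trivial on this element of infinite order, and hence form a null set.
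\end{proof}

\begin{Claim}\label{claim:last}
Let $\Sigma'\leqslant\Lambda$ be small, $F\subseteq\Lambda$ finite and $\varepsilon>0$. Every castle has a refinement whose algebra contains a unitary $u\in L\Lambda$ with $\|e_{F\Sigma'F}(u)\|_2\leqslant\varepsilon$.
\end{Claim}
\begin{proof}[Proof of Claim]
If $\Sigma'D$ is small in $\Lambda$, then $\Sigma\cap F\Sigma'DF$ is $D$-thin and Proposition \ref{prop:castles}(ii) applies.

Otherwise $\Sigma'\cap D$ has infinite index in $D$, and so do its $\Gamma_{\mf P_\alpha}$-conjugates. By Neumann's lemma, finitely many cosets of these subgroups cannot cover $D$. Hence $LD\not\prec L\Sigma'$ inside $L\Gamma_{\mf P_\alpha}$, and the same holds for the corners of $LD$. So for each tower $(v_i)$ with base $p$ there is a unitary $w\in p(LD)p$ making all the numbers $\|e_{F\Sigma'F}(v_iwv_i^*)\|_2$ as small as we like. After a small perturbation in norm, $w$ has finite spectrum. Refine the tower by the spectral projections of $w$. Let $u$ be the sum of the elements $v_iwv_i^*$ over all $i$ and all towers, with the errors chosen to add up to at most $\varepsilon$.
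\end{proof}

Start from the castle of Proposition \ref{prop:castles}(i). Apply Claim \ref{claim:last} successively to the countably many triples $(\Sigma',F,1/k)$ with $\Sigma'$ small and Zariski closed. We obtain an amenable $Q\subseteq L\Gamma$ which meets $\Lambda$ densely and is not contained in $L\Lambda$.
\end{proof}

\section{Some examples}

Whether a root is exposed depends only on $\mf P$ and $S$, and is easy to decide.

\begin{Ex}
Let $\mf G=\mf{SL}_n$, and let $\mf P$ have diagonal blocks of sizes $n_1,\dots,n_k$. The groups $\mf G_\alpha$ are the $\mf{PGL}_{n_i+n_{i+1}}$. The group $\pi_\alpha(\Gamma_{\mf P})$ is amenable only if $n_i=n_{i+1}=1$, and it is then commensurable to $K(S)^\times\ltimes K(S)$. So there is an exposed root if and only if $|S|\geqslant2$ and two consecutive blocks have size $1$.

In particular, all commensurably maximal amenable subgroups of $\mf{SL}_n(\mb Z)$ are absorbing in all crossed products. This includes the subgroup of $\mf{SL}_4(\mb Z)$, virtually $\mb Z^3\rtimes\mb Z$, given in \cite[Section 5]{AC}. For $n\geqslant3$, the triangular subgroup of $\Gamma=\mf{SL}_n(\mb Z[1/p])$ or $\Gamma=\mf{SL}_n(\mb Z[\sqrt2])$ is not absorbing in $L\Gamma$.
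\end{Ex}

\begin{Ex}
If $\mf G$ is $K$-anisotropic, then $\mf P=\mf G$ and there are no roots to consider. Suppose instead that $\mf G$ is split and $K(S)^\times$ is finite. If $\pi_\alpha(\Gamma_{\mf P})$ is amenable, then the Levi factor of $\pi_\alpha(\mf P)$ is a split torus, so $\pi_\alpha(\Gamma_{\mf P})$ is virtually unipotent. In both cases every commensurably maximal amenable subgroup is absorbing.
\end{Ex}

The last example shows that dilating subgroups are needed in Theorem \ref{C} even for $\mf{SL}_4(\mb Z)$.

\begin{Ex}
Let $\mc O=\mb Z[\sqrt2]$ and identify $\mb Z^4$ with $\mc O^2$. Let $\Lambda\leqslant\Gamma=\mf{SL}_4(\mb Z)$ consist of the block triangular matrices whose two diagonal blocks normalize $\mc O$. Let $\mf H_1$ be the hull of the triangular subgroup of $\mf{SL}_2(\mc O)$, and put $\Sigma=\Gamma_{\mf H_1}$.

Consider an amenable overgroup of a finite index subgroup of $\Sigma$. The unipotent radical of its hull has a non-zero fixed space, which is an $\mf H_1$-invariant rational subspace of the plane $\mb Q(\sqrt2)\oplus0$. So it is the whole plane. The overgroup is therefore block triangular. Its diagonal blocks form amenable subgroups of $\mf{GL}_2(\mb Z)$ containing units of $\mc O$ of infinite order, so they normalize $\mc O$. Thus $\Lambda$ is commensurably maximal amenable and contains every amenable overgroup of $\Sigma$.

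However, $\mf H_1$ is dilating in the restriction of scalars of $\mf{SL}_2$ from $\mb Q(\sqrt2)$. By the proof of Theorem \ref{thm:optimal}, some amenable subalgebra of $R\mathbin{\bar\otimes}L\Gamma$ meets $\Sigma$ densely without being contained in $R\mathbin{\bar\otimes}L\Lambda$.
\end{Ex}

\end{document}
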